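\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,textwidth=154mm,hcentering,top=28mm,bottom=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\Sq}{\mathcal S_q}
\title[Short proofs of counterexamples to entropy concavity]{Short proofs of Luo's near-Gaussian counterexamples to entropy concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differential entropy, log-concavity, Gaussian smoothing, Hermite functions, Bargmann transform}
\begin{document}
\begin{abstract}
Ball, Nayar, and Tkocz conjectured that $t\mapsto h(\sqrt tX+\sqrt{1-t}Y)$ is concave when $X,Y$ are independent copies of a log-concave variable.
Luo disproved this with densities arbitrarily close to the Gaussian.
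The examples survive Gaussian smoothing for every signal fraction $0<q\le1$ in the asymmetric case, and for every $4/7<q\le1$ in the symmetric case, where they also match any given number of Gaussian moments.
We give short, self-contained proofs of both theorems at full strength.
Under the Bargmann transform, a weighted sum becomes a product and moment matching becomes multiplication by a monomial.
The symmetric theorem then follows from a pointwise bound and a Gaussian average for one sequence of entire functions.
The sign needed in the asymmetric theorem follows from Hermite orthogonality.
\end{abstract}
\maketitle

\section{Introduction and main theorems}
For independent real random variables $X,Y$ with the same density $f$, put
\[
 h(X)=-\int f\log f,\qquad F_f(t)=h(\sqrt tX+\sqrt{1-t}Y),\quad 0\le t\le1.
\]
Conjecture 2 of Ball, Nayar, and Tkocz~\cite{BNT} states that log-concavity of $f$ makes $F_f$ concave.
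As $F_f$ is symmetric about $1/2$, its maximum would then be at equal weights.

Let $G$ be a standard Gaussian variable, independent of all others, and let $\varphi$ be its density.
For $X\sim f$ and $0<q\le1$, write $\Sq f$ for the density of $\sqrt qX+\sqrt{1-q}G$.
Luo~\cite{Luo} showed that the conjecture fails for $\Sq f$ with $f$ arbitrarily close to $\varphi$.
This note gives simpler proofs of the two main theorems of that paper.

\subsection{Main theorems}
Set $\|u\|_{C_b^m}=\max_{0\le j\le m}\|u^{(j)}\|_\infty$.
Both theorems produce smooth, strictly positive densities $f_n$, of mean zero and variance one, for which
\begin{equation}\label{eq:near}
\begin{gathered}
 \|f_n/\varphi-1\|_{C_b^m}\to0,\qquad \|\Sq f_n/\varphi-1\|_{C_b^m}\to0\qquad\text{for all }m\ge0,\\
 (\log f_n)''\le-\tfrac23,\qquad(\log\Sq f_n)''\le-\tfrac23\qquad\text{for all }n.
\end{gathered}
\end{equation}

\begin{theorem}[Asymmetric inputs; {\cite[Theorem 1.1]{Luo}}]\label{thm:asym}
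For each $0<q\le1$ there are asymmetric densities $f_n$ of this kind, satisfying~\eqref{eq:near}, and numbers $\delta_n\in(0,1/2)$ with
\[
 F_{\Sq f_n}''(t)>0\qquad(0<t<\delta_n).
\]
\end{theorem}

\begin{theorem}[Symmetric inputs; {\cite[Theorem 1.2]{Luo}}]\label{thm:sym}
For each integer $K\ge1$ there is one sequence of even densities $f_n$ of this kind such that the following hold for all $4/7<q\le1$.
\begin{enumerate}
\item[(i)] \textnormal{\bfseries Entropy gap.} Some $t_q\in(0,1/2)$, not depending on $n$, satisfies $F_{\Sq f_n}(t_q)>F_{\Sq f_n}(1/2)$ for all large $n$.
\item[(ii)] \textnormal{\bfseries Approximation.} The conditions~\eqref{eq:near} are satisfied.
\item[(iii)] \textnormal{\bfseries Moments.} For every $n$, the moments of $f_n$ and of $\Sq f_n$ of order at most $2K$ equal those of $\varphi$.
\end{enumerate}
\end{theorem}

\subsection{Related results and the proofs}
For Gaussian scale mixtures, Eskenazis, Nayar, and Tkocz~\cite{ENT} showed that equal weights maximize the entropy, and Eskenazis and Gavalakis~\cite{EG} proved concavity.
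Madiman, Nayar, and Tkocz~\cite{MNT} disproved Schur concavity for sums of several log-concave copies.
After~\cite{Luo}, Abu-Ajamieh~\cite{AA} obtained concavity for small fourth-degree Hermite perturbations when $q\le5/8$.
We know of no proof of the two theorems other than Luo's.

Our argument keeps several of Luo's ideas.
For Theorem~\ref{thm:asym}, these are the endpoint criterion (Lemma~\ref{lem:endpoint}) and the use of Hermite components of degrees three, four, and five.
For Theorem~\ref{thm:sym}, they are the Hermite functions at scale $a=7/(3\sqrt5)$, the amplitude $e^{-\sqrt n}$, and the comparison of linear and quadratic terms through the rate $\tau$ (Lemma~\ref{lem:threshold}).
No result of~\cite{Luo} is assumed.

The estimates are different, because we carry them out after applying the transform of Bargmann~\cite{Bar}.
This tool is familiar in related problems. Hermite coordinates for entropy and $\chi^2$ distance appear in~\cite{AZ,BCG}, and the complex integral form of that distance is used in~\cite{Cond}.
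The proofs become shorter in three places.
\begin{itemize}
\item In~\cite{Luo}, the linear term is estimated by Mehler's formula, and the quadratic term by a four-variable generating function and a multinomial estimate with ten categories.
Here the quadratic term is a product of two values of one function, and at the midpoint it is a square.
Lemma~\ref{lem:growth} therefore gives all the upper and lower bounds.
The two factors are bounded with different Gaussian weights, as in H\"older inequalities for Wick products~\cite{DLS}.
\item Moments are matched by multiplying the transform by $z^{2K+2}$. There is no correction term to construct or to estimate.
\item In the asymmetric case, orthogonality and continuity replace the exact evaluation of an integral and the positivity of a sextic polynomial in $q$.
\end{itemize}

Section~\ref{sec:prelim} collects the common tools, and Section~\ref{sec:asym} proves Theorem~\ref{thm:asym}.
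Sections~\ref{sec:construction}--\ref{sec:gap} prove Theorem~\ref{thm:sym} and do not depend on Section~\ref{sec:asym}.

\section{Gaussian smoothing and the Bargmann transform}\label{sec:prelim}
We first express moments, weighted sums, and entropy through one entire function.
The Hermite polynomials, defined by $e^{zx-z^2/2}=\sum_jH_j(x)z^j/j!$, form an orthogonal basis of $L^2(\varphi)$ with $\int H_j^2\varphi=j!$. Put
\[
 \partial^*u=xu-u',\qquad T_qu(x)=\E u(\sqrt qx+\sqrt{1-q}G),\qquad
 \B u(z)=\int u(x)e^{zx-z^2/2}\varphi(x)\,dx.
\]
The generating function gives $H_j'=jH_{j-1}$, $\partial^*H_j=H_{j+1}$, $T_qH_j=q^{j/2}H_j$, and $\B H_j=z^j$.
For an entire function $A(z)=\sum c_jz^j$, polar coordinates give
\[
 \|A\|^2:=\frac1\pi\int_{\mathbb C}|A(z)|^2e^{-|z|^2}\,d^2z=\sum_jj!\,|c_j|^2.
\]
By Parseval's identity and the Cauchy--Schwarz inequality, respectively,
\begin{equation}\label{eq:fock}
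 \|\B u\|=\|u\|_{L^2(\varphi)},\qquad |A(z)|\le\|A\|e^{|z|^2/2}.
\end{equation}
When $u,v,u',v'$ grow at most exponentially, integration by parts gives
\begin{equation}\label{eq:adjoint}
 \int(\partial^*u)v\varphi=\int uv'\varphi,\qquad\text{and hence}\qquad \B(\partial^*u)=z\,\B u.
\end{equation}

If $X$ has density $\varphi R_1$, then $\B R_1(z)=e^{-z^2/2}\E e^{zX}$.
Let $Y$ be independent of $X$ with density $\varphi R_2$, where $R_1,R_2$ are bounded, and let $\alpha,\beta$ be real with $\alpha^2+\beta^2=1$.
Then $\alpha X+\beta Y$ has density $\varphi R$, where
\begin{equation}\label{eq:sum}
 R(x)=\E\,[R_1(\alpha x-\beta G)R_2(\beta x+\alpha G)],\qquad
 \B R(z)=\B R_1(\alpha z)\,\B R_2(\beta z).
\end{equation}
The first formula comes from a rotation of the plane, and the second from independence.

Call a smooth real function $u$ \emph{admissible} if all its derivatives are bounded, $\|u\|_{C_b^2}\le1/4$, and $\B u(z)=O(z^3)$ at zero.

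\begin{lemma}\label{lem:basic}
Let $u$ be admissible and let $f=\varphi(1+u)$.
\begin{enumerate}
\item[(a)] The function $f$ is a positive density of mean zero and variance one, and $(\log f)''\le-2/3$.
If $\B u(z)=O(z^k)$, its moments of order less than $k$ are those of $\varphi$.
\item[(b)] We have $\Sq f=\varphi(1+T_qu)$, $\B T_qu(z)=\B u(\sqrt qz)$, and $\|T_qu\|_{C_b^m}\le\|u\|_{C_b^m}$.
In particular, $T_qu$ is admissible.
\item[(c)] If $R_1=R_2=1+u$ in~\eqref{eq:sum}, then $1/2\le R\le2$ and
\[
 \tfrac14\|\B R-1\|^2\le h(G)-h(\alpha X+\beta Y)=\int\varphi R\log R\le\|\B R-1\|^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The moments in (a) are read from $\int e^{zx}f=e^{z^2/2}(1+\B u(z))$, and
$(\log f)''\le-1+u''/(1+u)\le-2/3$.
Part (b) follows from~\eqref{eq:sum} with $R_2=1$ and from $(T_qu)^{(j)}=q^{j/2}T_qu^{(j)}$.

In (c), formula~\eqref{eq:sum} gives $(3/4)^2\le R\le(5/4)^2$.
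The equality holds because $\varphi R$ and $\varphi$ have the same second moment.
On $[1/2,2]$, Taylor's formula places $y\log y-y+1$ between $(y-1)^2/4$ and $(y-1)^2$.
Put $y=R$, integrate against $\varphi$, and use~\eqref{eq:fock}.
\end{proof}

Thus~\eqref{eq:near} holds for $f_n=\varphi(1+u_n)$ and every $q$ whenever the $u_n$ are admissible and tend to zero in each $C_b^m$.

\section{Asymmetric inputs and the endpoint curvature}\label{sec:asym}
Near $t=0$, the sign of the curvature is determined by a product of two integrals.
We derive this criterion from~\eqref{eq:sum} and then give the two integrals opposite signs.

\begin{lemma}\label{lem:endpoint}
Let $r$ be admissible, and put $\rho=1+r$,
\[
 \mu=(\B r)'''(0)=\int r'''\varphi,\qquad J=\int\rho\,(\log\rho)'''\varphi.
\]
Then $F_{\varphi\rho}''(t)=-\mu J/(8\sqrt t)+O(1)$ as $t\downarrow0$.
\end{lemma}
\begin{proof}
The two expressions for $\mu$ both equal $\int rH_3\varphi$, by the definition of $\B$ and by~\eqref{eq:adjoint}.
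For $|s|\le1/2$, let $R=R(s,x)$ be given by~\eqref{eq:sum} with $R_1=R_2=\rho$, $\alpha=s$, and $\beta=\sqrt{1-s^2}$.
The derivatives of $\rho$ are bounded, so the first formula in~\eqref{eq:sum} gives $|\partial_s^jR|\le C_j(1+|x|)^j$.
Also $1/2\le R\le2$.
We may therefore differentiate $\B R$ and $Q(s)=-\int\varphi R\log R$ under the integral sign any number of times.

In the product
\[
 \B R(z)=\bigl(1+\tfrac16\mu s^3z^3+O(s^4)\bigr)\,\B\rho(\sqrt{1-s^2}\,z),
\]
the second factor is even in $s$.
At $s=0$, the first and third $s$-derivatives are thus $0$ and $\mu z^3\B\rho(z)$.
Since $\B$ is injective, \eqref{eq:adjoint} shows that $\partial_sR=0$ and $\partial_s^3R=\mu(\partial^*)^3\rho$ at $s=0$.
Every term of $\partial_s^3(R\log R)$ other than $(1+\log R)\partial_s^3R$ contains the factor $\partial_sR$. Hence
\[
 Q'(0)=0,\qquad Q'''(0)=-\mu\int(1+\log\rho)\,\bigl((\partial^*)^3\rho\bigr)\,\varphi=-\mu J.
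\]
Finally, $F_{\varphi\rho}(s^2)=h(G)+Q(s)$ for $s>0$, so Taylor's formula gives
\[
 F_{\varphi\rho}''(s^2)=\frac{sQ''(s)-Q'(s)}{4s^3}=\frac{Q'''(0)}{8s}+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
For $0\le\eta\le1$, let
\[
 v_\eta=(\partial^*)^4\bigl[(1+x)e^{-\eta x^2}\bigr],\qquad
 I(\eta)=\int(T_qv_\eta)'(T_qv_\eta)''\varphi.
\]
Since $T_qv_0=q^2H_4+q^{5/2}H_5$, orthogonality gives $I(0)=80q^{9/2}\int H_3^2\varphi>0$.
The functions $v_\eta'$ and $v_\eta''$ are continuous in $\eta$ and bounded by a fixed polynomial in $|x|$.
So $I$ is continuous by dominated convergence, and we can fix $\eta>0$ with $I(\eta)>0$. Put
\[
 u_\varepsilon=\varepsilon v_\eta+\varepsilon^3(\partial^*)^3e^{-x^2},\qquad r=T_qu_\varepsilon.
\]
As $\varepsilon\downarrow0$, the function $u_\varepsilon$ tends to zero in each $C_b^m$.
By~\eqref{eq:adjoint}, $\B u_\varepsilon(z)=c\varepsilon^3z^3+O(z^4)$ with $c=\E e^{-G^2}>0$.
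For small $\varepsilon$, therefore, $u_\varepsilon$ is admissible, and $f=\varphi(1+u_\varepsilon)$ is asymmetric because its third central moment is $6c\varepsilon^3$.

For $\Sq f=\varphi(1+r)$, the quantities in Lemma~\ref{lem:endpoint} are $\mu=6cq^{3/2}\varepsilon^3>0$ and
\[
 J=\int\Bigl(r'''-\frac{3r'r''}{1+r}+\frac{2(r')^3}{(1+r)^2}\Bigr)\varphi
 =\mu-3I(\eta)\varepsilon^2+O(\varepsilon^3).
\]
Thus $\mu J<0$ for small $\varepsilon$, and then $F_{\Sq f}''(t)\to+\infty$ as $t\downarrow0$.
Any sequence of such $\varepsilon$ tending to zero gives the theorem.
\end{proof}

\section{Symmetric perturbations with Gaussian moments}\label{sec:construction}
We now define the symmetric densities and verify parts (ii) and (iii) of Theorem~\ref{thm:sym}.
The only estimate needed is Cauchy's inequality, in the following form.
Suppose that $\sum_jc_jw^j/\sqrt{j!}$ is entire, and that its squared modulus is at most $Ne^{\lambda|w|^2}$ on the circle $|w|^2=n/\lambda$, where $\lambda>0$ and $n\ge1$. Then
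\begin{equation}\label{eq:cauchy}
 |c_n|^2\le n!\,(e/n)^nN\lambda^n\le3nN\lambda^n.
\end{equation}

Let $a=7/(3\sqrt5)$, so that $a^2(1-(2/7)^2)=1$.
The Hermite functions $\psi_n(x)=e^{-ax^2/2}H_n(\sqrt{2a}\,x)/\sqrt{n!}$ have the generating function
\[
 \Psi(x,w)=\sum_n\psi_n(x)\frac{w^n}{\sqrt{n!}}=\exp\Bigl(-\frac{ax^2}2+\sqrt{2a}\,xw-\frac{w^2}2\Bigr).
\]
For real $x$ we have $|\Psi|^2=e^{|w|^2-y^2}$, where $y=\sqrt a\,x-\sqrt2\operatorname{Re}w$.
The function $\partial_x^j(\partial^*)^k\Psi$ is $\Psi$ times a polynomial of degree at most $j+k$ in $(x,w)$.
Since $|x|\le|y|+2|w|$, its squared modulus is at most $C_{j,k}(1+|w|^2)^{j+k}e^{|w|^2}$.
Now~\eqref{eq:cauchy} with $\lambda=1$ gives
\begin{equation}\label{eq:poly}
 \|(\partial^*)^k\psi_n\|_{C_b^m}^2\le C_{m,k}\,n^{m+k+1}\qquad(m,k\ge0,\ n\ge1).
\end{equation}

From here on, $k=2K+2$ and $n\ge2$ is even. Define
\[
 \varepsilon_n=e^{-\sqrt n},\qquad u_n=\varepsilon_n(\partial^*)^k\psi_n,\qquad f_n=\varphi(1+u_n),\qquad U_n=\B\psi_n.
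\]
The operator $\partial^*$ reverses parity, so $u_n$ is even.
By~\eqref{eq:poly}, $u_n\to0$ in each $C_b^m$, and by~\eqref{eq:adjoint},
\begin{equation}\label{eq:Bu}
 \B u_n(z)=\varepsilon_nz^kU_n(z).
\end{equation}
Hence $u_n$ is admissible for all large even $n$.
We keep only these indices; relabelling them gives the sequence in the theorem, which depends only on $K$.
Parts (ii) and (iii) follow from Lemma~\ref{lem:basic}(a) and (b).

\section{The growth of the transformed Hermite functions}\label{sec:growth}
For part (i) we need the exponential size of $U_n$ against a Gaussian weight.
For $2/7\le s\le3/2$, put
\[
 \theta=a(1-s)\in(-1,1),\qquad \tau(s)=\frac{1-\theta}{1+\theta}.
\]
Both $\tau$ and $\tau'$ are positive. We shall use the Gaussian integral
\begin{equation}\label{eq:gauss}
 \E e^{-bG^2/2+\zeta G}=(1+b)^{-1/2}e^{\zeta^2/(2(1+b))}\qquad(b>-1,\ \zeta\in\mathbb C).
\end{equation}
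The series for $\Psi$ may be integrated term by term against any finite measure, by~\eqref{eq:poly}.

\begin{lemma}\label{lem:growth}
For even $n\ge2$,
\begin{align}
 |U_n(z)|^2&\le3n\,\tau(s)^ne^{|z|^2/s}&&(2/7\le s\le3/2,\ z\in\mathbb C),\label{eq:upper}\\
 |\E U_n(i\sqrt s\,G)|^2&\ge\frac{\tau(s)^n}{2(n+1)}&&(2/7\le s<1).\label{eq:lower}
\end{align}
\end{lemma}
\begin{proof}
Write $\tau=\tau(s)$. Applying $\B$ to $\Psi$ and using~\eqref{eq:gauss} gives
\[
 \sum_jU_j(z)\frac{w^j}{\sqrt{j!}}=\frac{e^{P(z,w)/2}}{\sqrt{1+a}},\qquad
 P(z,w)=\frac{(z+\sqrt{2a}\,w)^2}{1+a}-z^2-w^2,
\]
where $U_j=\B\psi_j$ for all $j\ge0$.
We claim that $|P(x,y)|\le x^2/s+\tau y^2$ for real $x,y$.
One side follows from the identity
\[
 \frac{x^2}s+\tau y^2+P(x,y)=\frac{\bigl((1+\theta)x+s\sqrt{2a}\,y\bigr)^2}{s(1+a)(1+\theta)}.
\]
For the other side, Cauchy--Schwarz gives
\[
 (x+\sqrt{2a}\,y)^2\le\Bigl(\frac s{1+s}+\frac{2a}{1+\tau}\Bigr)\Bigl(\bigl(1+\tfrac1s\bigr)x^2+(1+\tau)y^2\Bigr).
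\]
As $2/(1+\tau)=1+\theta$, the first factor equals $1+a-\frac{1-a^2(1-s^2)}{1+s}$.
This is at most $1+a$ because $s\ge2/7$, which proves the claim. Consequently
\[
 \operatorname{Re}P(z,w)=P(\operatorname{Re}z,\operatorname{Re}w)-P(\operatorname{Im}z,\operatorname{Im}w)\le|z|^2/s+\tau|w|^2,
\]
and~\eqref{eq:cauchy} with $\lambda=\tau$ gives~\eqref{eq:upper}.

Now let $s<1$. By~\eqref{eq:gauss}, $\varphi(x)\E e^{i\sqrt sGx+sG^2/2}$ is the density of $\sqrt{1-s}\,G$.
Fubini's theorem therefore gives $\E U_n(i\sqrt s\,G)=\E\psi_n(\sqrt{1-s}\,G)$.
Another use of~\eqref{eq:gauss} gives
\[
 \E\Psi(\sqrt{1-s}\,G,w)=(1+\theta)^{-1/2}e^{-\tau w^2/2}.
\]
Comparing the coefficients of $w^n$, we obtain
\[
 |\E U_n(i\sqrt s\,G)|^2=\frac{\tau^n}{1+\theta}\,2^{-n}\binom n{n/2}\ge\frac{\tau^n}{2(n+1)}.\qedhere
\]
\end{proof}

At equal weights, the squared norms of the linear and quadratic terms will be governed by $\tau(q/2)$ and $\tau(q)^2$.
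Comparing these two numbers produces the value $4/7$.

\begin{lemma}\label{lem:threshold}
If $4/7<q\le1$, then $\tau(q/2)<\tau(q)^2$.
\end{lemma}
\begin{proof}
Let $p=1-q\in[0,3/7)$.
The two sides are the values of the decreasing function $y\mapsto(1-y)/(1+y)$ at $a(1+p)/2$ and at $2ap/(1+a^2p^2)$.
So we need $(1+p)(1+a^2p^2)>4p$. Since $a^2=49/45$, this follows from
\[
 (1+p)(45+49p^2)-180p=(3-7p)(15-10p-7p^2)>0.\qedhere
\]
\end{proof}

\section{The entropy gap at the midpoint}\label{sec:gap}
It remains to show that the equally weighted sum is much farther from the Gaussian than a nearby unequally weighted sum.
We bound three terms from above by~\eqref{eq:upper}, and a fourth from below by~\eqref{eq:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:sym}\textnormal{(i)}]
Fix $4/7<q\le1$. Constants $C,c>0$ below do not depend on $n$.
Put $V(z)=z^kU_n(z)$ and
\[
 L_t(z)=V(\sqrt{qt}\,z)+V(\sqrt{q(1-t)}\,z),\qquad
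 M_t(z)=V(\sqrt{qt}\,z)\,V(\sqrt{q(1-t)}\,z).
\]
Let $\varphi R$ be the density of the sum with weight $t$ of two independent variables with density $\Sq f_n$.
By~\eqref{eq:Bu}, Lemma~\ref{lem:basic}(b), and~\eqref{eq:sum}, we have $\B R=1+\varepsilon_nL_t+\varepsilon_n^2M_t$.
Lemma~\ref{lem:basic}(c) then gives
\begin{equation}\label{eq:gap}
 F_{\Sq f_n}(t)-F_{\Sq f_n}(1/2)\ge\varepsilon_n^2\Bigl(\tfrac14\|L_{1/2}+\varepsilon_nM_{1/2}\|^2-\|L_t+\varepsilon_nM_t\|^2\Bigr).
\end{equation}

\smallskip\noindent\textbf{Choice of parameters.}
By Lemma~\ref{lem:threshold} and continuity, we can fix $t=t_q\in(0,1/2)$ with
\begin{equation}\label{eq:t}
 \tau(q(1-t))<\tau(q)^2.
\end{equation}
Choose $s_0\in(q(1-t),1)$ with $\tau(s_0)<\tau(q)^2$.
Next put $s_1=q-\eta$ and $s_2=q+2t\eta$, and consider the two quantities
\[
 \sigma=\frac{qt}{s_1}+\frac{q(1-t)}{s_2},\qquad \tau(s_1)\tau(s_2).
\]
At $\eta=0$ they equal $1$ and $\tau(q)^2$.
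Their derivatives there are $t(2t-1)/q$ and $(2t-1)\tau(q)\tau'(q)$, both negative.
Fix $\eta>0$ so small that $s_1,s_2\in[2/7,3/2]$, $\sigma<1$, and $\tau(s_1)\tau(s_2)<\tau(q)^2$.
Finally, choose $s\in(2/7,q)$ so close to $q$ that
\[
 \lambda:=\max\{\tau(s_0),\ \tau(s_1)\tau(s_2)\}<\tau(s)^2.
\]

\smallskip\noindent\textbf{Upper bounds.}
Apply~\eqref{eq:upper} with $s_0$ to each summand of $L_t$ and $L_{1/2}$, and with $s_1$ and $s_2$ to the two factors of $M_t$. This gives
\begin{align*}
 |L_t(z)|^2,\ |L_{1/2}(z)|^2&\le12n\lambda^n|z|^{2k}e^{q(1-t)|z|^2/s_0},\\
 |M_t(z)|^2&\le9n^2\lambda^n|z|^{4k}e^{\sigma|z|^2}.
\end{align*}
Both coefficients of $|z|^2$ in the exponents are less than one. Integrating against $e^{-|z|^2}$, we obtain
\begin{equation}\label{eq:three}
 \|L_t\|+\|L_{1/2}\|+\|M_t\|\le Cn\lambda^{n/2}.
\end{equation}

\smallskip\noindent\textbf{Lower bound.}
Since $V(z)^2=M_{1/2}(\sqrt{2/q}\,z)$, inequality~\eqref{eq:fock} gives $|V(z)|^2\le\|M_{1/2}\|e^{|z|^2/q}$.
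We have $|U_n|\le|V|$ for $|z|\ge1$. With the maximum principle on the unit disc, this yields
\[
 |U_n(z)|^2\le\|M_{1/2}\|\,e^{(1+|z|^2)/q}\qquad(z\in\mathbb C).
\]
Insert this bound into~\eqref{eq:lower}. As $s<q$, the expectation $\E e^{sG^2/(2q)}$ is finite, and so
\begin{equation}\label{eq:fourth}
 \|M_{1/2}\|\ge c\,\tau(s)^n/n.
\end{equation}

\smallskip\noindent\textbf{Comparison.}
By~\eqref{eq:three} and~\eqref{eq:fourth},
\[
 \frac{\|L_t\|+\|L_{1/2}\|+\|M_t\|}{\varepsilon_n\|M_{1/2}\|}\le Cn^2e^{\sqrt n}\Bigl(\frac{\sqrt\lambda}{\tau(s)}\Bigr)^n\longrightarrow0.
\]
The right-hand side of~\eqref{eq:gap} is therefore $(\frac14+o(1))\varepsilon_n^4\|M_{1/2}\|^2$, which is positive for all large $n$.
\end{proof}

\begin{remark}[Range of weights and uniformity]
The proof applies to every $t\in(0,1/2)$ satisfying~\eqref{eq:t}, and by symmetry to $1-t$.
For $q=1$ this covers all $t\in(0,1)$ other than $1/2$.
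It also gives the uniformity stated in~\cite[Remark 1.3]{Luo}.
Indeed, for $q_0>4/7$, uniform continuity provides one $t$ satisfying~\eqref{eq:t} on all of $[q_0,1]$.
The parameters $s_0,s_1,s_2,s$ chosen for a given $q$ also work, with common constants, for nearby values of $q$.
Compactness then gives a common threshold for $n$.
\end{remark}

\section{Conclusions and further questions}
Both theorems rest on the product formula~\eqref{eq:sum}.
Its third derivative at an endpoint gives the asymmetric examples, and the fact that it is a square at the midpoint gives the symmetric ones.
For $0<q\le4/7$, the interpolation inequality of~\cite[Appendix F]{Luo} shows that the midpoint quadratic term cannot dominate for perturbations that are small in $L^2(dx)$.
Whether symmetric counterexamples exist in that range is asked in~\cite[Section 10]{Luo}, and the present argument does not decide it.

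\end{document}
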